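# Exact Kibble-Zurek crossover and phonon cascade in ferromagnetic spin-1 condensates beyond the single-mode approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the excitations created when the quadratic Zeeman shift of a ferromagnetic spin-1 condensate is swept linearly through its continuous quantum phase transition, keeping all spatial modes. The $N$ atoms occupy an arbitrary finite lattice in an arbitrary trap, the sweep rate is $v$, and $N\to\infty$ with $Nv\to\lambda$. We prove that the ground state survives with probability $\prod_{j\ge1}(1-e^{-j\gamma_0/\lambda})$, where $\gamma_0$ is fixed by two equilibrium slopes. Under explicit nonresonance conditions we also obtain the limiting distribution of the heat. It is governed by a Markov chain with one step at the critical point and one at each resonance between a magnon pair and a phonon. For large $\lambda$ the heat per atom follows the Kibble-Zurek law with an exact amplitude. In a nonuniform condensate the resonances lower this amplitude by a finite fraction, even as the spin interaction tends to zero.

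## I. Introduction

A system driven through a quantum critical point (QCP) falls out of equilibrium because its gap closes. The Kibble-Zurek (KZ) mechanism [1] relates the resulting excitations to the driving rate through equilibrium exponents. It does not give the amplitudes, the statistics, or the crossover to adiabatic motion in a finite system. These matter for spinor Bose-Einstein condensates, where sweeps through a QCP are used both to test KZ scaling [2] and to prepare entangled states [3].

Xue, Yin and You [4] studied the quantum phase transition (QPT) between the broken-axisymmetry (BA) and polar phases of a ferromagnetic spin-1 condensate. They worked in the single-mode approximation (SMA), using scaling arguments and numerics. For a sweep of duration $\tau$ they located the crossover at $\tau\sim N$. They assigned the powers $\tau^{-1}$ and $\tau^{-2}$, on its two sides, to both the excitation probability $\mathcal P$ and the heat density $\mathcal Q$.

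More is known about related models. Slow sweeps of the Lipkin-Meshkov-Glick model are treated in Refs. [5,6]. Itin and Törmä [7] obtained KZ amplitudes semiclassically from the second Painlevé equation. The driven Tavis-Cummings model has been solved exactly [8,9], as has its bosonic version with successive resonances [10]. Sadhasivam *et al.* [11] carried results from that model to a nonintegrable one with a single degree of freedom, using their common classical normal form. Integrable classical extensions to several variables have also been solved [12].

These results do not cover the spatial modes of a trapped spinor gas, and there are two reasons for concern. The critical gap, of order $N^{-1/3}$, is much smaller than the zero-point energy of those modes. Also, a sweep of duration $N$ gives couplings of order $N^{-1/2}$ time to act. Spin-spatial resonances are indeed known to spoil the SMA at fixed Zeeman shift [13,14].

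Here we solve the crossover with the spatial modes included. We show that $\mathcal P$ has a universal closed form, whereas the heat depends on an exactly computable cascade of phonon resonances. We borrow from Ref. [11] the idea of using the Tavis-Cummings model as a reference. The new steps are a controlled quantum reduction of the multimode gas and the solution of the cascade.

Section II treats the model, its critical amplitudes and its finite-size spectrum. Section III states and proves the dynamical results, and Sec. IV discusses their scope.

## II. Model Hamiltonian and the critical amplitudes

### A. Multimode Hamiltonian and its QPT

*Model.*—Consider $N$ spin-1 bosons on $L$ sites, with $\hbar=1$ and

$$H(q)=\sum_{m,l,l'}h_{ll'}a^\dagger_{ml}a_{ml'}+\frac1{2N}\sum_l:\!\big(c_0\hat n_l^2-c\,\mathbf F_l^2\big)\!:+\,qK .\tag{1}$$

Here $\hat n_l$ and $\mathbf F_l$ are the density and spin on site $l$, and $K=N_1+N_{-1}$. The real symmetric matrix $h$ contains the hopping and the trap. We require only that its off-diagonal entries be nonpositive and connect all sites. It may describe an optical lattice or a discretized trap in any dimension.

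We assume $c_0>c>0$, as for $^{87}$Rb, and put $U=c_0-c$. We work at $F_z=0$ and $q\ge0$. For $L=1$, Eq. (1) is the Hamiltonian of Ref. [4] with $c_2=-c$, up to a constant.

The eigenvalues and real eigenvectors of $H(q)$ are $E_k$ and $\Psi_k$, $k=0,1,\dots$. Products of lattice functions are pointwise. Constants $C$ do not depend on $N$ or $q$.

*Phase diagram.*—The mean-field energy of a normalized spinor $\psi$ is

$$\mathcal E=\sum_m\langle\psi_m,(h+qm^2)\psi_m\rangle+\frac U2\|\rho\|^2+\frac c2\|\Theta\|^2,$$

with $\rho=\sum_m|\psi_m|^2$ and $\Theta=\psi_0^2-2\psi_1\psi_{-1}$. We minimize it by convexity and rearrangement, which are standard tools for this functional [15].

First take $\psi_0=u\ge0$ and $\psi_{\pm1}=w/\sqrt2\ge0$. Then $\mathcal E$ is strictly convex in $(u^2,w^2)$, so its minimizer is unique and continuous in $q$. Replacing $(u,w)$ by their pointwise maximum and minimum does not raise $\mathcal E$. The minimizer therefore has $\Theta_*=u^2-w^2\ge0$.

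Put $\rho_*=u^2+w^2$ and $D_\pm=h-\mu+U\rho_*\pm c\Theta_*$. The stationarity conditions are $D_+u=0$ and $(D_-+q)w=0$. By the Perron-Frobenius theorem, each of $u,w$ is either zero or the strictly positive, simple ground state of its operator. Completing squares gives, for every normalized $\psi$,

$$\begin{aligned}\mathcal E-\mathcal E_*={}&\langle\psi_0,D_+\psi_0\rangle+\sum_{m=\pm1}\langle\psi_m,(D_-+q)\psi_m\rangle+\frac U2\|\rho-\rho_*\|^2\\&+\frac c2\|\Theta-\Theta_*\|^2+c\big\langle\Theta_*,|\psi_1-\bar\psi_{-1}|^2-2(\mathrm{Im}\,\psi_0)^2\big\rangle .\end{aligned}\tag{2}$$

Let $\phi>0$ be the normalized minimizer with $w=0$, and let $A=h-\mu+c_0\phi^2$, so that $A\ge0$ and $A\phi=0$. Define $q_c>0$ and the normalized vector $\chi>0$ by

$$(A-2c\phi^2)\chi=-q_c\chi .\tag{3}$$

Identity (2) also holds about $(\phi,0)$. For $q\ge q_c$ and real $\psi$, all its terms are nonnegative. Taking moduli does not raise $\mathcal E$, so the polar state $\psi_0=\phi$ is then the only minimizer, up to a phase.

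For $0\le q<q_c$ the polar state is unstable, so $w>0$. This is the BA phase. Among nonnegative spinors with $\|\psi_1\|=\|\psi_{-1}\|$, its minimum is unique and nondegenerate. Indeed, the first two terms of Eq. (2) allow only rescalings of $u$ and $w$, and the next two fix both scale factors.

### B. Static critical properties

Two positive numbers characterize the QCP:

$$M=\langle\chi,(A+q_c)^{-1}\chi\rangle,$$

$$g=\min_{2\langle\phi,\eta\rangle=-1}\Big\{2\langle\eta,A\eta\rangle+U\|2\phi\eta+\chi^2\|^2+c\|2\phi\eta-\chi^2\|^2\Big\},\tag{4}$$

where $\eta$ is real.

To interpret $g$, minimize Eq. (2) at $q_c$ with the fraction $n=\|w\|^2$ fixed and small. The trial state $u=\phi+n\eta+O(n^2)$, $w=\sqrt n\chi$ has energy $gn^2/2+o(n^2)$. Conversely, an energy $O(n^2)$ forces $u=\phi+O(n)$ and $w=\sqrt n\chi+O(n)$, so this value is optimal. Adding $(q-q_c)n$ and minimizing gives

$$n\simeq(q_c-q)/g,\qquad w/\|w\|\to\chi\qquad(q\uparrow q_c).\tag{5}$$

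The polar phase has two kinds of Bogoliubov modes:

- Phonons have frequencies $\Omega_1\le\dots\le\Omega_{L-1}$, independent of $q$. Their squares are the nonzero eigenvalues of $A(A+2c_0\phi^2)$.
- Magnons carry $F_z=\pm1$ and have frequencies $\omega_a(q)$, $0\le a<L$. Their squares are the eigenvalues of $(A+q)(A+q-2c\phi^2)$.

The $\omega_a$ can be labeled analytically for $q>q_c$. The inverse of the last matrix has positive entries, so the lowest frequency $\omega_0$ is simple. First-order perturbation theory gives $\omega_0'\ge1$ and

$$\omega_0^2\simeq(q-q_c)/M\qquad(q\downarrow q_c).\tag{6}$$

Thus $1/g$ and $1/M$ are the slopes of the side-mode population and of the squared magnon gap. For $L=1$, $g=4c$ and $1/M=q_c=2c$.

### C. Finite-size scaling at equilibrium

Put

$$\epsilon=q-q_c,\qquad s=N^{2/3}\epsilon,\qquad\Delta=(|\epsilon|+N^{-2/3})^{1/2}.$$

Let $N\to\infty$ and $\epsilon\to0$, with $s$ converging in $[-\infty,\infty]$. For finite $s$ we show that

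$$N^{1/3}(E_k-E_*)\to e_k(s),\qquad\Psi_k\to\varphi_k(s)\otimes|0\rangle .\tag{7}$$

Here $E_*$ does not depend on $s$, and $|0\rangle$ is the Bogoliubov vacuum of the noncritical modes. The $e_k,\varphi_k$ are the eigenvalues and eigenfunctions of

$$\mathcal H(s)=-\frac{\nabla^2}{2M}+\frac s2|\mathbf X|^2+\frac g8|\mathbf X|^4\tag{8}$$

on radial functions in the plane. For $s\to\pm\infty$ we show that the level spacing is of order $\Delta$. The exponent $1/3$ is familiar from single-mode models [4,16]. The task is to control the other modes to accuracy $o(\Delta)$.

*Expansion.*—We expand about the minimizer $(u,w)$ at a reference value $q_0$. Take $q_0=q$ if $s\to-\infty$, and $q_0=q_c$ otherwise. Then $n\le C\Delta^2$.

Let $a_0$ annihilate the orbital $u/\|u\|$ in $m=0$. Let

$$a_{\pm1}=[(r_1+ip_1)\pm i(r_2+ip_2)]/2$$

annihilate $w/\|w\|$ (or $\chi$, at $q_c$) in $m=\pm1$. Call the remaining modes $b$. As in Ref. [17], eliminate $a_0$ through $a_0^\dagger a_0=N-N_e$, where $N_e$ counts all other atoms. Define

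$$\boldsymbol\xi=\mathbf r/\sqrt N,\qquad y=\sqrt N\,(|\boldsymbol\xi|^2/2-n).$$

Let $Z$ stand for any of $y,\mathbf p,b,b^\dagger$. Let $\zeta$ stand for any of $\mathbf r,\mathbf p,b,b^\dagger$, divided by $\sqrt N$.

The elimination produces square roots. Expand them to second order in $z=N_e/N-n$ and $1/N$. The result is $N$ times a polynomial of fixed degree in the $\zeta$'s and $1/N$. Its classical limit equals $\mathcal E_*$, with zero gradient, on the circle $y=\mathbf p=b=0$.

After subtracting $\mathcal E_*$, the part independent of $(\mathbf p,b)$ is therefore divisible by $y^2$, and the linear part is divisible by $y$. The quotients are continuous in $q_0$, so this also holds at $n=0$. Reordering a monomial changes it by $1/N$ times a polynomial. Hence the expanded operator is

$$N\mathcal E_*+\sum_{ij}Z_iZ_j\,\Gamma_{ij}(\zeta)+\Lambda(\zeta,1/N).\tag{9}$$

Each monomial in the sum may be ordered as we please. The polynomials $\Gamma_{ij}$ and $\Lambda$ have bounded coefficients.

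As $q_0\to q_c$, the form $\sum\Gamma_{ij}(0)Z_iZ_j$ tends to the following expression, read off from Eq. (2):

$$\begin{aligned}&\tfrac12\langle\mathbf r_\perp,(A+q_c-2c\phi^2)\mathbf r_\perp\rangle+\tfrac12\langle\boldsymbol\pi,(A+q_c)\boldsymbol\pi\rangle+\langle\mathrm{Im}\,b_0,A\,\mathrm{Im}\,b_0\rangle\\&\quad+\langle\eta,A\eta\rangle+\tfrac U2\|2\phi\eta+y\chi^2\|^2+\tfrac c2\|2\phi\eta-y\chi^2\|^2 .\end{aligned}$$

Here $\mathbf r_\perp,\mathbf p_\perp$ are the quadratures of the $m=\pm1$ modes orthogonal to $\chi$, and $\boldsymbol\pi=\chi\mathbf p+\mathbf p_\perp$. The field $b_0\perp\phi$ belongs to $m=0$, and $\eta=\mathrm{Re}\,b_0-y\phi/2$.

This form is positive definite, and its minimum over $b$ is $\mathbf p^2/2M+gy^2/2$. Diagonalize the $b$ block by Bogoliubov operators $\beta_j$ of definite $F_z$, and complete the squares. Up to a constant, $\sum\Gamma_{ij}(0)Z_iZ_j$ becomes

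$$\frac{\mathbf p^2}{2M+o(1)}+\frac{g+o(1)}2y^2+\sum_j\varpi_j(\beta_j+\ell_j)^\dagger(\beta_j+\ell_j),\qquad\varpi_j\ge1/C .$$

By rotation symmetry, each $\ell_j$ is linear either in $y$ or in $\mathbf p$.

*Error estimate.*—Fix a small $\delta>0$. Let $\Phi$ have $F_z=0$ and $N_e\le\delta N$, and define

$$N_\beta=\sum_j\beta_j^\dagger\beta_j,\qquad\|\Phi\|_*^2=\langle\Phi,(\mathbf p^2+y^2+N_\beta+\Delta)\Phi\rangle .$$

On such states each $\zeta$ has norm at most $C\sqrt\delta$. Since $|\boldsymbol\xi|^2=2n+2y/\sqrt N$ and $N\Delta^3\ge1$, we also have

$$\|\zeta\Phi\|^2\le C\Delta\|\Phi\|_*^2 .\tag{10}$$

There are four kinds of error.

1. Consider a monomial $Z_iZ_j$ times at least one $\zeta$, with $b$ expressed through $\beta$. Unless both $Z$'s are creators or both are annihilators, place them on the outside so that only $y$, $\mathbf p$ or $\beta$ acts on $\Phi$. The expectation is at most $C\sqrt\delta\|\Phi\|_*^2$. For two creators, use the order $\beta_i^\dagger\cdots\beta_j^\dagger\zeta$ and
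$$\|\beta^\dagger\zeta\Phi\|\le\|\zeta\beta\Phi\|+CN^{-1/2}\|\Phi\|+\|\zeta\Phi\|\le C(\sqrt\delta+\sqrt\Delta)\|\Phi\|_* .$$
Two annihilators give the adjoint case.

2. In $\Lambda$, terms linear in $\boldsymbol\xi$ change $F_z$ and have zero expectation. The other linear terms contribute at most $CN^{-1/2}\|\Phi\|\|\Phi\|_*\le C\Delta\|\Phi\|_*^2$. The remaining nonconstant terms obey the same bound, by Eq. (10) and $1/N\le\Delta^3$.

3. The Taylor remainder contributes at most $C\delta N\|(|z|+1/N)\Phi\|^2$. We have $Nz=\sqrt Ny+\mathbf p^2/2-1+\sum b^\dagger b$. Both $\|\mathbf p^2\Phi\|$ and $\|b^\dagger b\,\Phi\|\le C\|(N_\beta+1)\Phi\|$ are at most $C\sqrt N\|\Phi\|_*$. Hence $\sqrt N\|z\Phi\|\le C\|\Phi\|_*$, and this error is at most $C\delta\|\Phi\|_*^2$.

4. Replacing $(q-q_0)K$ by $(q-q_0)|\mathbf r|^2/2$ costs at most $C\Delta\|\Phi\|_*^2$.

For large $N$, therefore, up to an error $C\sqrt\delta\|\Phi\|_*^2$ in expectation,

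$$H(q)-E_*\simeq H_{\rm s}+\sum_j\varpi_j(\beta_j+\ell_j)^\dagger(\beta_j+\ell_j),\tag{11}$$

where $E_*=N\mathcal E_*+O(1)$ depends only on $N$ and $q_0$, and

$$H_{\rm s}=\frac{\mathbf p^2}{2M}+\frac g2y^2+\frac{q-q_0}2|\mathbf r|^2 .$$

*Spectrum.*—The radial spectrum of $H_{\rm s}$ has three limits.

- For finite $s$, the substitution $\mathbf r=N^{1/6}\mathbf X$ gives $H_{\rm s}=N^{-1/3}\mathcal H(s)$.
- For $s\to+\infty$, it becomes a planar harmonic oscillator with radial spacing $2\sqrt{\epsilon/M}$.
- For $s\to-\infty$, put $|\mathbf r|=\sqrt{2Nn}+\Delta^{-1/2}X$. It becomes a linear oscillator with spacing $\sqrt{2|\epsilon|/M}$, by Eq. (5).

In each case $\mathbf p^2+y^2\le C(H_{\rm s}+C\Delta)$.

To transfer these levels to $H$, take smooth functions of $N_e/\delta N$ with $f^2+\tilde f^2=1$. Choose $f=1$ below $1/2$ and $f=0$ above $1$. The double-commutator localization formula gives $H=fHf+\tilde fH\tilde f+O(1/\delta^2N)$, and this error is $o(\Delta)$.

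In any symmetric $N$-atom state, $\langle H\rangle/N$ and $\langle N_e\rangle/N$ equal the averages of their mean-field values over the Husimi distribution, up to $O(1/N)$ [18]. The minimizer at $q_c$ is unique, so $H-E_*\ge N/C_\delta$ on the support of $\tilde f$.

On the support of $f$, insert

$$(\beta+\ell)^\dagger(\beta+\ell)\ge\delta^{1/4}(\beta^\dagger\beta-2\ell^\dagger\ell)$$

into Eq. (11). This gives

$$H-E_*\ge(1-C\delta^{1/4})H_{\rm s}+\delta^{1/4}N_\beta/C-C\delta^{1/4}\Delta .\tag{12}$$

Since $\Delta\to0$, the low levels on the right have $N_\beta=0$. They are then radial, because $F_z=0$.

For the upper bound, take $\varphi$ smooth and compactly supported in the scaled coordinate, and use

$$f\,\Big(1-\sum_j\ell_j\beta_j^\dagger\Big)\varphi\otimes|0\rangle .$$

Before the cutoff, $\beta_i+\ell_i$ maps this state to $-\sum_j\ell_i\ell_j\beta_j^\dagger\varphi\otimes|0\rangle$, which has norm $O(\Delta)$. Its squared $*$-norm is $O(\Delta)$. The cutoff costs $o(\Delta)$ by the localization formula, since $\langle N_e\rangle=o(N)$.

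Apply the min-max principle, letting $N\to\infty$ and then $\delta\to0$. Each fixed level of $H-E_*$ agrees with that of $H_{\rm s}$ up to $o(\Delta)$. The limiting levels are simple, so the eigenvectors converge too. This proves Eq. (7).

Equation (12) and the bound on $z$ also give $\langle K\rangle_0\le\langle N_e\rangle_0\le CN\Delta^2$ in the ground state. The sequence was arbitrary. Hence for each $k_{\max}$ there is an $\epsilon_0>0$ such that, for large $N$, $N^{-2/3}\le|\epsilon|\le\epsilon_0$ and $k\le k_{\max}$,

$$E_{k+1}-E_k\ge\frac\Delta C,\qquad\langle K\rangle_0\le CN\Delta^2,\qquad E_k(q)-E_0(q_c)\le C\Delta\ \ (\epsilon>0).\tag{13}$$

*Away from the QCP.*—For $k=0$, these bounds extend to any bounded range of $q\ge0$ with $|\epsilon|\ge\epsilon_0$. On the polar side the minimizer is unique and nondegenerate. The low excitation energies and eigenvectors then converge to those of Bogoliubov theory [17].

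On the BA side, use the occupation basis $\mathbf n$. The off-diagonal entries of $H$ are nonpositive, so

$$\langle\Phi,H\Phi\rangle=\sum_{\{\mathbf n,\mathbf n'\}}|H_{\mathbf{nn}'}|\,|\Phi_{\mathbf n}-\Phi_{\mathbf n'}|^2+\sum_{\mathbf n}V_{\mathbf n}|\Phi_{\mathbf n}|^2 .\tag{14}$$

The row sum is $V_{\mathbf n}=N\mathcal E(\sqrt{\mathbf n/N})+O(\sqrt N)$. Near the minimum all occupations are macroscopic, and the correction is a smooth function of $\mathbf n/N$ plus $O(1/N)$.

By Sec. II A, $V$ confines $\mathbf n$ quadratically on the scale $\sqrt N$. Hopping and spin mixing generate the lattice of allowed occupations, so the first sum controls the full discrete gradient. States of bounded excess energy are thus precompact on that scale. The form converges to that of a nondegenerate oscillator in $3L-2$ variables, as in the usual harmonic approximation [19]. Its gap is positive.

### D. A solvable reference model

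We use one exact result from the literature. On the states $0\le k\le k'$, let

$$H(t)=\alpha t\,k+G\sum_k(k+1)\sqrt{k'-k}\,\big(|k+1\rangle\langle k|+\text{h.c.}\big),\qquad\alpha>0 .\tag{15}$$

This is the driven Tavis-Cummings model [8,9], or equivalently the conversion of $k$ boson pairs into molecules [10]. The state $|k'\rangle$ at $t=-\infty$ ends in $|k\rangle$ with probability

$$T_x(k',k)=\frac{x^{k^2}(x)_{k'}^2}{(x)_k^2\,(x)_{k'-k}},\qquad x=e^{-2\pi G^2/\alpha},\qquad(x)_k=\prod_{j=1}^k(1-x^j).\tag{16}$$

For $k'=1$ this is the Landau-Zener formula. At $x=1$ it is read as $\delta_{kk'}$.

Our reference Hamiltonian is the case $k'=N$, $G=-N^{-1/2}$, $K=2k$:

$$H_{\rm ref}(q)=qK-\big(a_1^\dagger a_{-1}^\dagger\sqrt{1-K/2N}+\text{h.c.}\big).$$

Its mean-field energy $qn-n\sqrt{1-n/2}$ is strictly convex, and $q_c=1$, $g=M=1/2$. Section II C applies with no $b$ modes, with Eq. (14) excluding large $K$. We also need the two infinite tails.

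For $q\ge1+\epsilon_0$, Eq. (14) gives $H_{\rm ref}\ge(q-1)K-1$, which confines the low states to bounded $\langle K\rangle$. The low level spacings of $H_{\rm ref}/q$ then converge uniformly to $2\sqrt{1-q^{-2}}$. So Eq. (13) holds for each fixed $k$, with $\Delta$ replaced by $\epsilon$ when $\epsilon>1$.

For large negative $q$, introduce a boson $d$ with $d^\dagger d=N-k$. Up to a constant,

$$H_{\rm ref}=2|q|d^\dagger d-N^{-1/2}[d^\dagger(N-d^\dagger d)+\text{h.c.}] .$$

Shifting $d$ by its mean-field value removes the linear terms. What remains is $2|q|\tilde d^\dagger\tilde d$, plus terms bounded by $C(\tilde d^\dagger\tilde d+1)$ on $d^\dagger d\le N$. The min-max principle, with a truncated coherent trial state, gives a gap of at least $|q|$. So Eq. (13) holds for $k=0$ on the whole BA side.

## III. Driven dynamics across the QCP

The gas starts in its ground state at $q_i\in[0,q_c)$ and is swept to $q_f>q_c$ at the rate $v=(q_f-q_i)/\tau$. As in Ref. [4], $\mathcal P$ is the probability of not ending in the ground state. The heat of a single run is the measured value of $W=H(q_f)-E_0(q_f)$, and $\mathcal Q=\langle W\rangle/N$. We let $N\to\infty$ with $Nv\to\lambda\in(0,\infty)$, keeping all other parameters fixed.

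**Result I.** *For every model (1),*

$$\mathcal P\to1-\prod_{j=1}^\infty\big(1-e^{-j\gamma_0/\lambda}\big),\qquad\gamma_0=\frac{\pi g}M .\tag{17}$$

*The same holds for the reversed sweep, from the polar ground state.*

To describe the heat, suppose $2\omega_0(q_f)$ is not a phonon frequency. Let $J$ be the number of phonon frequencies below it, and define $q_j$ by $2\omega_0(q_j)=\Omega_j$. If $J=0$, nothing more is assumed. If $J\ge1$, we exclude accidental resonances:

- (a) The numbers $\Omega_j$ and $\omega_a(q_c)$, $1\le j,a<L$, obey no nontrivial integer relation whose coefficients have absolute sum at most six.
- (b) $\omega_0(q)+\Omega_j\ne\omega_a(q)$ for all $a$, $j\le J$ and $q_j\le q\le q_f$.

Let $\alpha_\pm$ be the lowest magnons and $d_j$ the phonons, with real Bogoliubov amplitudes

$$a_{\pm1,l}=\mathsf u_l\alpha_\pm+\mathsf v_l\alpha_\mp^\dagger+\cdots,\qquad b_{0l}=\sum_j(\mathsf u_{jl}d_j+\mathsf v_{jl}d_j^\dagger).$$

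At $q=q_j$, define

$$G_j=2\big\langle\phi,\,(\mathsf u_j+\mathsf v_j)\big(U\mathsf u\mathsf v-c_0\phi^2\langle\mathsf u,\mathsf v\rangle\big)-c(\mathsf u_j\mathsf u^2+\mathsf v_j\mathsf v^2)\big\rangle,\qquad\gamma_j=\frac{\pi G_j^2}{\omega_0'(q_j)} .\tag{18}$$

**Result II.** *Under these conditions the heat converges in distribution,*

$$W\to2\omega_0(q_f)\,k_J+\sum_{j=1}^J\Omega_j(k_{j-1}-k_j).\tag{19}$$

*With $x_j=e^{-\gamma_j/\lambda}$, the integers $k_0\ge\dots\ge k_J\ge0$ have the joint law*

$$\Pr(k_0,\dots,k_J)=(x_0)_\infty\frac{x_0^{k_0^2}}{(x_0)_{k_0}^2}\prod_{j=1}^JT_{x_j}(k_{j-1},k_j).\tag{20}$$

The first factor is $T_{x_0}(\infty,k_0)$. So the QCP creates $k_0$ magnon pairs, and each resonance converts some of them into phonons according to the same kernel.

We prove both results by following the sweep. Fix a large $S$, which is sent to infinity after $N$.

*The BA side, $s\le-S$.*—A first-order adiabatic estimate is too weak here, because $K$ fluctuates strongly. We combine weighted estimates of Agmon type with a second-order superadiabatic expansion [20]. Put

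$$\tilde K=K-\langle K\rangle_0,\quad\sigma^2=N\Delta,\quad Y=\tilde K/\sigma,\quad\|\Phi\|_m=\|(1+Y^2)^{m/2}\Phi\| .$$

The Hamiltonian changes $K$ by at most two. By Eq. (13), the block that does so has norm at most $C(K+2)\le C\sigma^2\Delta(1+|Y|)$. For $F=Y^m$ or $F=(1+Y^2)^{m/2}$, the expectation of $[F,[F,H]]$ is therefore bounded by $C\Delta\|\Phi\|_{m-1/2}^2$. If $(H-E_0)\Phi=\Xi$, the gap gives

$$\|F\Phi\|^2-|\langle\Psi_0,F\Phi\rangle|^2\le\frac C\Delta\|F\Phi\|\,\|F\Xi\|+C\|\Phi\|_{m-1/2}^2 .\tag{21}$$

First take $\Phi=\Psi_0$ and $F=Y^m$. Starting from $\langle Y\rangle_0=0$, induction and Young's inequality give $\|\Psi_0\|_m\le C_m$ for every $m$. Next let $R$ be the reduced resolvent of $H$ at $E_0$. Equation (21) with the second weight then gives $\|R\Xi\|_m\le C_m\|\Xi\|_m/\Delta$.

Write a prime for $\partial_q$ and $P$ for the ground-state projector. Then

$$\Psi_0'=-R\tilde K\Psi_0,\quad R'=-R\tilde KR+P\tilde KR^2+R^2\tilde KP,\quad\tilde K'=2\langle\tilde KR\tilde K\rangle_0 .$$

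Each derivative thus costs a factor $C\sigma/\Delta$. Define

$$\Phi_1=iR\Psi_0',\qquad\Phi_2=iR\Phi_1',\qquad\Phi=\Psi_0+v\Phi_1+v^2\Phi_2,$$

and the real number $e=-v^2\langle\Psi_0',R\Psi_0'\rangle$. Direct substitution gives

$$(H-E_0-e-iv\partial_q)\Phi=-iv^3\Phi_2'-e(v\Phi_1+v^2\Phi_2).$$

Let $\vartheta=v\sigma/\Delta^2\le C|s|^{-3/4}$. Then $\|\Phi-\Psi_0\|\le C\vartheta$, and the residual has norm at most $C\Delta\vartheta^3$. Its time integral is

$$C\int\Delta\vartheta^3\,\frac{dq}v\le C\int_S^\infty s^{-7/4}ds=O(S^{-3/4}).$$

By unitarity, the state at $s=-S$ is $\Psi_0$, up to a phase and an error $O(S^{-3/4})$.

*The critical window, $|s|\le S$.*—Here the Schrödinger equation is

$$iNv\,\partial_s\Psi=\mathcal H_N(s)\Psi,\qquad\mathcal H_N=N^{1/3}(H-E_*).$$

Since $\mathcal H_N(s-1)\ge-C$, we have $0\le\partial_s\mathcal H_N\le\mathcal H_N+C$, with $C$ now depending on $S$. Gronwall's inequality bounds $\langle\mathcal H_N\rangle$. It does the same for the evolution $\Psi_{\rm st}$ in which $s$ is replaced by a staircase of step $\delta s$. The Cauchy-Schwarz inequality then gives $\partial_s\|\Psi-\Psi_{\rm st}\|^2\le C\,\delta s$, uniformly in $N$.

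By Eq. (7) and completeness of the $\varphi_k$, each constant step converges to the evolution under Eq. (8). Let $N\to\infty$ and then $\delta s\to0$. The amplitude from $\Psi_0(-S)$ to $\Psi_k(S)$ converges to a number $a_k(S)$ determined by Eq. (8) alone.

Now substitute $s=(\lambda^2M)^{1/3}t$ and $\mathbf X=(\lambda M^2)^{-1/6}\mathbf X'$. The limiting equation becomes

$$i\partial_t\varphi=\Big[-\frac12\nabla'^2+\frac t2|\mathbf X'|^2+\frac g{8M\lambda}|\mathbf X'|^4\Big]\varphi .\tag{22}$$

Its only parameter is $g/M\lambda$.

*The polar side, $s\ge S$.*—Put $B=H(q)-E_0(q_c)+\Delta\ge\Delta$. Since $\epsilon K=H(q)-H(q_c)$, we have $0\le K\le B/\epsilon$. Let $R_k$ be the reduced resolvent at $E_k$. Wherever Eq. (13) holds, $\|B^{1/2}R_kB^{1/2}\|\le C$ and $\|B^{1/2}\Psi_k\|^2\le C\Delta$. The derivative formulas above now give

$$\|R_k\Psi_k'\|\le\frac C{\epsilon\Delta},\qquad\|(R_k\Psi_k')'\|\le\frac C{\epsilon^2\Delta}.$$

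The first-order state $\Psi_k+ivR_k\Psi_k'$ has residual $v^2(R_k\Psi_k')'$. Level $k$ is therefore transported with error at most $Cv(SN^{-2/3})^{-3/2}=O(S^{-3/2})$.

Apply these three steps to $H_{\rm ref}$ on the whole line, with $Nv=M\lambda/g$. It has the same equation (22) as the gas. It is also of the form (15), with $\alpha=2v$ and hence $x=e^{-\pi g/M\lambda}=x_0$. Comparing with Eq. (16) gives

$$\lim_{S\to\infty}|a_k(S)|^2=T_{x_0}(\infty,k).\tag{23}$$

For the gas, level $k=0$ is transported all the way to $q_f$. This proves Eq. (17). Since $H$ is real, the propagator of the reversed sweep is the transpose, which completes Result I.

*The phonon resonances.*—Choose $k_{\max}$ so that the tail of Eq. (23) is as small as desired. Choose $\epsilon_0$ so that Eq. (13) holds and $2(k_{\max}+1)\omega_0$ lies below all other Bogoliubov frequencies at $q_c+\epsilon_0$. There $\Psi_k$ converges to the state of $k$ pairs $\alpha_+^\dagger\alpha_-^\dagger$, and its weight is given by Eq. (23).

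For $q\ge q_c+\epsilon_0$, expand

$$H=\text{const}+H_2(q)+N^{-1/2}H_3+N^{-1}H_4+\cdots .$$

A Fock state $|\nu\rangle$ of the Bogoliubov Hamiltonian $H_2$ has exponential tails in $N_e$. On it the remainder is $O(N^{-3/2})$, which is negligible over times $O(N)$. The terms of $H_3$ that contain magnons are

$$\sum_l\phi_l\Big[(b_{0l}+b_{0l}^\dagger)\big(U(\hat n_{1l}+\hat n_{-1,l})-c_0\phi_l^2K\big)-2c\big(b_{0l}^\dagger a_{1l}a_{-1,l}+\text{h.c.}\big)\Big].$$

The term with $K$ comes from depletion of the condensate. The coefficient of $d_j^\dagger\alpha_+\alpha_-$ is the $G_j$ of Eq. (18).

Let $|\nu\rangle$ contain only lowest magnon pairs and phonons whose resonance has been reached. The processes in $H_3$ act on it as follows.

- Terms that only create or only annihilate are never resonant.
- Decay of a lowest magnon into a magnon and a phonon raises the energy.
- Three-phonon resonances are excluded by (a), and phonon absorption by a magnon is excluded by (b).
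- Conversion between phonon $j$ and two magnons is resonant only for the lowest pair at $q_j$. This is because $\omega_a+\omega_{a'}\ge2\omega_0>\Omega_j$ for $q>q_j$.

Between resonances we can therefore solve $(H_2-E_\nu)\Phi_1=-H_3|\nu\rangle$. The state $|\nu\rangle+N^{-1/2}\Phi_1$ has residual

$$N^{-1}\big[(H_4-iNv\,\partial_q)|\nu\rangle+H_3\Phi_1\big]+O(N^{-3/2}).$$

The component along $|\nu\rangle$ is real and only shifts the phase. The finitely many other components $|\nu'\rangle$ differ from it by at most six quanta.

None of these has $E_{\nu'}\equiv E_\nu$. To see this, let $q\downarrow q_c$, where $\omega_0$ vanishes. Condition (a) forces equal occupations of all other modes, and then the pair numbers agree too. If $\nu$ has no phonons, positivity of the frequencies suffices.

By analyticity, each $E_{\nu'}-E_\nu$ has finitely many zeros on our interval. Outside intervals of width $\delta$ around them, a correction $N^{-1}\Phi_2$ removes the residual. Inside them it integrates to $O(\delta)$. Letting $N\to\infty$ and then $\delta\to0$ shows that $|\nu\rangle$ is transported up to a phase.

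For $|q-q_j|\le\delta$, remove only the nonresonant part of $H_3$. With error $O(\delta)+o(1)$, the state evolves in the span of the states with $k$ pairs and $k_{j-1}-k$ phonons $d_j$, under

$$[2\omega_0(q)-\Omega_j]\,k+N^{-1/2}G_j(q)\,(d_j^\dagger\alpha_+\alpha_-+\text{h.c.}).$$

For $|q-q_j|\ge SN^{-1/2}$, the eigenvectors of this finite matrix lie within $O(1/S)$ of the Fock states and have total variation $O(1/S)$. That bounds the transitions there.

In the remaining interval, put $q-q_j=N^{-1/2}t$. The evolution converges to Eq. (15) with $\alpha=2\omega_0'(q_j)/\lambda$ and $G=G_j/\lambda$. Its transition probabilities tend to $T_{x_j}(k_{j-1},k_j)$ as $S\to\infty$.

Different histories $(k_0,\dots,k_J)$ end in orthogonal Fock states, so they do not interfere. These states are asymptotically eigenvectors of $W$, with the eigenvalues (19). Letting $k_{\max}\to\infty$ proves Result II.

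*The adiabatic and KZ regions.*—The two ends of Eq. (17) are

$$\mathcal P\simeq e^{-\gamma_0/\lambda}\quad(\lambda\to0),\qquad1-\mathcal P\simeq\sqrt{\frac{2\pi\lambda}{\gamma_0}}\;e^{-\pi^2\lambda/6\gamma_0}\quad(\lambda\to\infty).$$

The second follows from the modular transformation of the Euler product. Neither is a power law. In particular, the correction $v\Phi_1$ at the start of the sweep carries a probability $O(N/\tau^2)$, which vanishes in this scaling limit.

The KZ power appears in the heat. The ratio

$$\frac{T_x(k',k+1)}{T_x(k',k)}=\frac{x^{2k+1}(1-x^{k'-k})}{(1-x^{k+1})^2}$$

decreases in $k$. For $x\to1$ it crosses one at $x^{-k}\simeq2-x^{k'}$, as in Refs. [9,10]. The weights decay geometrically away from any neighborhood of this point on the scale $\lambda$. Hence $k_j/\lambda\to\kappa_j$ in probability as $\lambda\to\infty$, with

$$\kappa_0=\frac{\ln2}{\gamma_0},\qquad\kappa_j=\frac1{\gamma_j}\ln\big(2-e^{-\gamma_j\kappa_{j-1}}\big).$$

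If $\gamma_j=0$, this reads $\kappa_j=\kappa_{j-1}$. The heat per atom is

$$\frac WN\simeq\frac{q_f-q_i}\tau\Big[2\omega_0(q_f)\,\kappa_J+\sum_{j=1}^J\Omega_j(\kappa_{j-1}-\kappa_j)\Big].\tag{24}$$

The factor $\ln2$ is the one found semiclassically in Ref. [7]. For the parameters of Ref. [4] ($L=1$, $c=1$, $q_i=0$, $q_f=6$), we get $x_0=e^{-4\pi\tau/3N}$ and $W/N\simeq3\sqrt6\,\ln2/(\pi\tau)$.

*Failure of the SMA.*—The SMA is usually justified by $c\ll c_0$. Let us therefore take $c\to0$ at fixed $h$ and $c_0$, and put $I=\sum_l\phi_l^4$. Equations (3) and (4) give $g\simeq4cI$ and $1/M\simeq2cI$.

At $q_j$, the magnon amplitudes are $\mathsf u=\phi+O(c)$ and $\mathsf v=c(A+\Omega_j)^{-1}\phi^3+O(c^2)$. The phonon amplitudes satisfy $c_0\phi^2(\mathsf u_j+\mathsf v_j)=-(A+\Omega_j)\mathsf v_j$, up to a multiple of $\phi$. Inserting these into Eq. (18) gives $G_j\simeq-2c\langle\phi^3,\mathsf u_j+\mathsf v_j\rangle$. Since $\omega_0'(q_j)\to1$,

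$$\frac{\gamma_j}{\gamma_0}\to\frac{\langle\phi^3,\mathsf u_j+\mathsf v_j\rangle^2}{2I^2}.\tag{25}$$

The spin interaction has dropped out. The vectors $\mathsf u_j+\mathsf v_j$ span the complement of $\phi$, so at least one ratio is positive unless $\phi$ is uniform. Crossing that resonance converts a finite fraction of the KZ pairs into phonons. These gain no further Zeeman energy, so the amplitude in Eq. (24) is reduced.

A tilted double well gives an explicit case. Let $\varepsilon_1$ be the nonzero eigenvalue of $A$. For small $c_0$ we have $1<\Omega_1/\varepsilon_1<3/2$. As $c\to0$, both $\omega_1(q_c)$ and $\omega_1-\omega_0$ tend to $\varepsilon_1$. So (a) and (b) hold, and $\gamma_1>0$.

## IV. Discussion and conclusions

We have obtained the finite-size KZ crossover of a ferromagnetic spin-1 condensate with all its spatial modes. The excitation probability has one shape for every trap, lattice and coupling $c<c_0$. Its scale is set by the two equilibrium slopes in Eqs. (5) and (6), so it can be tested without fitting any dynamical data. The result confirms the crossover scale $\tau\sim N$ of Ref. [4]. It also shows that, in the scaling limit, the power $\tau^{-1}$ belongs to the heat and not to $\mathcal P$.

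The heat has more structure. Below the first phonon resonance it keeps a single-mode form with renormalized constants. Beyond that resonance it follows the cascade (20), which no single-mode model contains and which a weak spin interaction does not suppress.

The results have three limitations. The lattice is arbitrary but is held fixed as $N\to\infty$, so we do not treat the continuum limit or domain formation in infinite volume. Equation (24) takes $N\to\infty$ before $\lambda\to\infty$. Finally, Result II concerns the distribution of the heat over runs. For the mean $N\mathcal Q$ it gives only an asymptotic lower bound, because we have not excluded a contribution from runs of vanishing probability.
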